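# Sharp conditions for the Gauss–Bonnet–Chern mass and center of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzlich defined the $k$-th Gauss–Bonnet–Chern center of mass for metrics satisfying Regge–Teitelboim conditions on three derivatives. We construct the mass and the center, and prove their invariance, for metrics that are only $C^{1,\alpha}$, with $\alpha>\frac{k-1}{k+1}$. The metric decays at a rate $\tau>\frac{n-2k}{k+1}$, and its odd part at any rate $\sigma$ with $k\tau+\sigma>n-2k+1$. In particular no parity condition is needed when $\tau>\frac{n-2k+1}{k+1}$. Examples in every dimension show that the conditions on $\tau$ and $\sigma$ are sharp. For $k\ge2$, the curvature has no continuous extension at $\alpha=\frac{k-1}{k+1}$.

## 1. Introduction

Fix $k\ge1$ and $n>2k$, and put
$$q=n-2k,\qquad \alpha_k=\frac{k-1}{k+1}.$$
The Lovelock tensor and the Gauss–Bonnet–Chern curvature of a metric $g$ are
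$$E^i_j=2^{-k}\,\delta^{i\,a_1b_1\dots a_kb_k}_{j\,c_1d_1\dots c_kd_k}\prod_{l=1}^kR_{a_lb_l}{}^{c_ld_l},\qquad L_k=q^{-1}\operatorname{tr}E .$$
Thus $L_1$ is the scalar curvature.

We consider a manifold with one end. A chart at infinity identifies the complement of a compact set with the exterior of a ball in $\mathbb R^n$. In such a chart we write $r=|x|$ and $g=g_0+h$, with $g_0$ Euclidean. Odd and even parts are taken componentwise under $x\mapsto-x$. The notation $f=O_l(r^{-\beta})$ means $\partial^jf=O(r^{-\beta-j})$ for $j\le l$.

### Previous results

Ge–Wang–Wu [GWW] and Li–Nguyen [LN] defined the mass $m_k$. In [GWW] the hypotheses are $h=O_2(r^{-\tau})$, $\tau>q/(k+1)$ and $L_k\in L^1$. Wang–Wu [WW] expressed $m_k$ through $E$.

Herzlich [H] proved existence and invariance of a center of mass when
$$h=O_3(r^{-\tau}),\quad h^{\rm odd}=O_3(r^{-\tau-1}),\quad \tau>\tfrac q{k+1},\quad rL_k\in L^1,\quad m_k\ne0. \tag{1}$$
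For $k\ge2$ I know of no later improvement.

More is known for $k=1$, where $L_1$ is linear in $\partial^2g$. First derivatives suffice, and parity is unnecessary if $\tau>\frac{n-1}2$; see Michel [M]. Parity conditions with two exponents appear in Chruściel–Delay [CD], and divergent centers in Cederbaum–Nerz [CN]. See [CM] for a recent survey. Our proofs include $k=1$, but novelty is claimed for $k\geq2$. In that case $L_k$ has degree $k$ in $\partial^2g$, and has no evident meaning for a $C^{1,\alpha}$ metric.

### New results

For a compactly supported $(1,1)$-tensor $S$ and function $f$, set
$$\mathcal E_g[S]=\int E^i_jS^j_i\,dv_g,\qquad \mathcal L_g[f]=q^{-1}\mathcal E_g[f\,\mathrm{Id}].$$

**Theorem 1.** *Let $\alpha_k<\alpha<1$. The pairing $\mathcal E_g[S]$ extends to $g$ and $S$ of class $C^{1,\alpha}$. The extension is continuous along uniformly convergent sequences bounded in $C^{1,\alpha}$, with the supports of $S$ in a fixed compact set. It is invariant under $C^{2,\alpha}$ diffeomorphisms.*

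Let $\Omega=\{\frac14\le r\le5\}$. Write $f\in C^{l,\alpha}_\beta$ if $\|f(R\,\cdot)\|_{C^{l,\alpha}(\Omega)}=O(R^\beta)$ as $R\to\infty$. A $C^{2,\alpha}$ chart at infinity has **type $(\alpha,\tau,\sigma)$**, where $0<\alpha<1$ and $\sigma\ge\tau>0$, if
$$h\in C^{1,\alpha}_{-\tau},\qquad h^{\rm odd}\in C^{1,\alpha}_{-\sigma}.$$
The choice $\sigma=\tau$ imposes no parity condition. Our hypotheses are
$$\alpha>\alpha_k,\qquad (k+1)\tau>q, \tag{M}$$
$$k\tau+\sigma>q+1. \tag{C}$$

Fix a smooth radial nonincreasing function $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Put $\chi_R=\chi(\cdot/R)$. For an affine function $V$ define
$$Y_V=Vx-\tfrac12r^2\nabla V,\qquad F_R(V)=-q^{-1}\mathcal E_g[Y_V\otimes d\chi_R].$$
For a smooth metric, $F_R(V)$ is an average of the fluxes of $q^{-1}E(Y_V)$ through the spheres $S_r$, $R\le r\le 2R$.

**Theorem 2.** *Let $x$ be a chart satisfying* (M), *and fix a large $R_0$.*

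**(a)** *The quantity $F_R(V)-\mathcal L_g[(\chi_R-\chi_{R_0})V]$ has a finite limit as $R\to\infty$ for $V=1$. Under* (C), *it has one for every affine $V$.*

*Assume from now on that $\mathcal L_g$ is a finite signed measure near infinity.*

**(b)** *The mass $\mathfrak m=\lim F_R(1)$ exists and is the same in all charts satisfying* (M).

**(c)** *Under* (C), *the moment $\mathfrak M^i=\lim F_R(x^i)$ exists if and only if $\lim\int(\chi_R-\chi_{R_0})x^i\,d\mathcal L_g$ exists. In particular it exists if $r\mathcal L_g$, or just $r\mathcal L_g^{\rm odd}$, is finite near infinity.*

**(d)** *Let $\mathfrak m\ne0$, and let $x,x'$ satisfy* (M) *and* (C), *possibly with different exponents. Then the limits*
$$Q=\lim_{r\to\infty}\frac{\partial x'}{\partial x}\in O(n),\qquad c=\lim_{r\to\infty}\frac{x'(x)+x'(-x)}2$$
*exist. If the center $\mathbf C=\mathfrak M/\mathfrak m$ exists in $x$, then it exists in $x'$, and $\mathbf C'=Q\mathbf C+c$.*

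**(e)** *Suppose $h=O_2(r^{-\tau})$ and $h^{\rm odd}=O_2(r^{-\sigma})$. Let $H_r(V)$ be Herzlich's surface integral, normalized as in* (8) *below. Then $H_r(1)\to\mathfrak m$. If* (C) *holds and $rL_k\in L^1$, then $H_r(x^i)\to\mathfrak M^i$.*

Hypothesis (1) implies ours with $\sigma=\tau+1$, and $\mathfrak m$ is then a dimensional multiple of $m_k$. So Theorem 2 contains Herzlich's theorem. (The formula in the arXiv version of [H] divides the moment by $m_k^k$. The translation law in (d) requires the first power.)

Here are three features of the improvement.

* Nothing is assumed about second derivatives of the metric. For $k=2$, any class $C^{1,\alpha}$ with $\alpha>1/3$ suffices.
* At the generalized Schwarzschild rate $\tau=q/k$, condition (C) reads $\sigma>1$, whereas (1) requires $\sigma=1+q/k$.
* No parity is needed if $\tau>(q+1)/(k+1)$. Nonzero mass forces $\tau\le q/k$, and this leaves a nonempty range exactly when $n>3k$.

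**Theorem 3 (sharpness).** *There are smooth complete metrics on $\mathbb R^n$ with the following properties.*

**(i)** *Let $\frac q{k+1}<\tau\le\frac qk$, and suppose $\sigma:=q+1-k\tau\ge\tau$. There is a metric with $h=O_\infty(r^{-\tau})$, $h^{\rm odd}=O_\infty(r^{-\sigma})$, $L_k=O(r^{-n-2})$ and $\mathfrak m>0$, for which $F_R(x^n)$ and $H_R(x^n)$ both equal $c\log R+O(1)$ with $c\ne0$.*

**(ii)** *Let $\tau=\frac q{k+1}$. There is an even metric with $h=O_\infty(r^{-\tau})$ and $L_k=O(r^{-n-2})$, for which $F_R(1)$ and $H_R(1)$ both equal $c\log R+O(1)$ with $c\ne0$.*

**(iii)** *Let $k\ge2$. There are metrics $g_j\to g_0$ in $C^{1,\alpha_k}$, equal to $g_0$ outside $B_1$, with $\int L_k\,dv_{g_j}\to\infty$. Both Theorem 1 and Theorem 2(a) fail for $\alpha=\alpha_k$.*

Thus, in the whole range $\frac q{k+1}<\tau\le\frac qk$, decay rates $(\tau,\sigma)$ together with $rL_k\in L^1$ and $\mathfrak m\neq0$ guarantee a center of mass **if and only if** (C) holds. Unlike (i) and (ii), the counterexample to Theorem 2(a) in (iii) does not have integrable $L_k$.

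**Sources of the methods.** Differentiating in a smoothing parameter follows the treatment of distributional Jacobians and Hessians by Brezis–Nguyen [BN] and Baer–Jerison [BJ]. Fluxes of $E$ along conformal Killing fields come from [WW] and [H, §5]. For $k=1$, cutoff fluxes are used in [GS, LM]. Comparing charts through harmonic coordinates is due to Bartnik [B]. The parity of such coordinates is also used in work of Cederbaum–Graf–Metzger described in [CM].

## 2. The Lovelock tensor of a $C^{1,\alpha}$ metric

**Proof of Theorem 1.** First let $g$ and $S$ be smooth, and vary $g$ in a direction $u$. Write $*$ for contractions formed with $g$. The variation of $R_{ab}{}^{cd}$ is
$$-2\nabla_{[a}\nabla^{[c}u_{b]}{}^{d]}+\mathrm{Rm}*u.$$
Insert this into $\mathcal E_g[S]$ and integrate by parts twice. A derivative falling on another curvature factor is antisymmetrized with one of its index pairs, so it vanishes by the second Bianchi identity. Hence
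$$\frac d{ds}\Big|_{s=0}\mathcal E_{g+su}[S]=\int u*\big(\mathrm{Rm}^{k}*S+\mathrm{Rm}^{k-1}*\nabla^2S\big)\,dv_g. \tag{2}$$

Now let $g,S\in C^{1,\alpha}$ in a coordinate domain. Let $f_t$ denote convolution at scale $t$ with an even, compactly supported mollifier $\varrho$. Then
$$\|f_t\|_{C^1}+t^{1-\alpha}\|\partial^2f_t\|_{C^0}+t^{-\alpha}\|\partial_tf_t\|_{C^0}\le C\|f\|_{C^{1,\alpha}}.$$
For the last term, use $\partial_tf_t(x)=-\int\varrho(y)\,y\cdot(\partial f(x-ty)-\partial f(x))\,dy$.

Put $I(t)=\mathcal E_{g_t}[S_t]$. Both $\mathrm{Rm}(g_t)$ and $\nabla^2S_t$ are $O(t^{\alpha-1})$. Formula (2), together with the term containing $\partial_tS_t$, gives
$$|I'(t)|\le Ct^{\alpha+k(\alpha-1)}=Ct^{\theta-1},\qquad\theta=(k+1)(\alpha-\alpha_k)>0. \tag{3}$$
Define $\mathcal E_g[S]=\lim_{t\to0}I(t)$. This is the classical value if $g\in C^2$.

The convergence is uniform over bounded sets of $S$ and of uniformly positive $g$. For fixed $t$, $I(t)$ is continuous under uniform convergence of $g$ and $S$. This proves the continuity statement.

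For invariance, mollify $g$, $S$ and the diffeomorphism. The pulled-back tensors converge uniformly and stay bounded in $C^{1,\alpha}$, so classical invariance passes to the limit. A partition of unity then defines $\mathcal E_g$ on manifolds. ∎

For smooth $h$, the expansion of $E(g_0+h)\sqrt{\det g}$ starts with the term of degree $k$,
$$E^0(h)^i_j=(-1)^k\delta^{i\,a_1b_1\dots a_kb_k}_{j\,c_1d_1\dots c_kd_k}\prod_l\partial_{a_l}\partial_{c_l}h_{b_ld_l}.$$
This matrix is symmetric. It is divergence free, by antisymmetry of $\delta$. Put $L^0=q^{-1}\operatorname{tr}E^0$.

In the next lemma $\|\cdot\|$ is the norm of $C^{1,\alpha}(\Omega)$, with $\alpha>\alpha_k$, and $K=\{\frac12\le r\le4\}$.

**Lemma 4.** *The limit $\mathcal E^0_h[S]=\lim_{t\to0}\int E^0(h_t)\cdot S_t\,dx$ exists. Put $\mathcal N_h=\mathcal E_{g_0+h}-\mathcal E^0_h$. If $S$ is supported in $K$, and $\|h\|,\|h'\|\le\epsilon$ with $\epsilon$ small, then*
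$$\begin{aligned}|(\mathcal E_{g_0+h}-\mathcal E_{g_0+h'})[S]|&\le C\epsilon^{k-1}\|h-h'\|\,\|S\|,\\ |(\mathcal N_h-\mathcal N_{h'})[S]|&\le C\epsilon^{k}\|h-h'\|\,\|S\|.\end{aligned} \tag{4}$$

**Proof.** Allow $h$ to be complex valued, in a small ball of $C^{1,\alpha}(\Omega)$. For each $t$, $I(t)$ is a holomorphic function of $h$. Identity (2) persists by analytic continuation.

Since $|\mathrm{Rm}(g_t)|\le C\|h\|t^{\alpha-1}$, the constant in (3) is at most $C\|h\|^k\|S\|$. The same bound holds for $I(t_0)$, with $t_0$ fixed. Hence $h\mapsto\mathcal E_{g_0+h}[S]$ is a uniform limit of holomorphic functions, and is bounded by $C\|h\|^k\|S\|$.

Its Taylor term of degree $k$ is the limit of those of $I(t)$, namely $\mathcal E^0_h[S]$. The remainder is $O(\|h\|^{k+1}\|S\|)$. Cauchy's estimates on the ball of radius $2\epsilon$ give (4). ∎

The same argument and homogeneity define $\mathcal E_h^0$ for any $h\in C^{1,\alpha}$ on any domain. It is a symmetric, divergence-free distribution. Put $\mathcal L^0_h[f]=q^{-1}\mathcal E^0_h[f\,\mathrm{Id}]$.

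## 3. Existence

Only a neighborhood of infinity matters. In a given chart we therefore replace $h$ by $(1-\chi_{R_1})h$, with $R_1$ large, and regard $g$ as a metric on $\mathbb R^n$. By linearity it suffices to treat $V=1$ and $V=x^i$. Set
$$\mathrm{err}_1(R)=R^{q-(k+1)\tau},\qquad \mathrm{err}_{x^i}(R)=R^{q+1-k\tau-\sigma}.$$
The numbered formulas of this section hold for all $\sigma\ge\tau>0$.

Let $S$ range over a bounded set of $C^{1,\alpha}$ fields supported in $K$. Put $S^R=S(\cdot/R)$, $h^{(R)}=h(R\,\cdot)$ and $\check h(x)=h(-x)$, all componentwise. Scaling gives
$$\mathcal E_g[S^R]=R^q\,\mathcal E_{g_0+h^{(R)}}[S],$$
and likewise for $\mathcal N$. If $S$ is odd, reflection gives $2\mathcal N_h[S^R]=(\mathcal N_h-\mathcal N_{\check h})[S^R]$. So (4) yields
$$\begin{gathered}\mathcal E_g[S^R]=O(R^{q-k\tau}),\qquad \mathcal N_h[S^R]=O(R^{q-(k+1)\tau}),\\ \mathcal N_h[S^R]=O(R^{q-k\tau-\sigma})\quad\text{if $S$ is odd}.\end{gathered} \tag{5}$$
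The first estimate shows that $\mathfrak m\ne0$ forces $k\tau\le q$.

The symmetric part of $\partial Y_V$ is $V\,\mathrm{Id}$. Testing $\mathcal E_h^0$ against $\partial(\phi Y_V)$ therefore gives
$$\mathcal E^0_h[Y_V\otimes d\phi+\phi V\,\mathrm{Id}]=0\qquad(\phi\in C_c^\infty(\mathbb R^n)). \tag{6}$$
In particular,
$$F_R(V)=\mathcal L^0_h[\chi_RV]-q^{-1}\mathcal N_h[Y_V\otimes d\chi_R]=\mathcal L^0_h[\chi_RV]+O(\mathrm{err}_V(R)). \tag{7}$$
Indeed, the test field has the form $S^R$ when $V=1$, and $R\,S^R$ with $S$ odd when $V=x^i$.

**Proof of (a), (c), and existence in (b).** Let $R\le R'\le2R$ and $\phi=\chi_{R'}-\chi_R$. By (6) and (5),
$$F_{R'}(V)-F_R(V)-\mathcal L_g[\phi V]=-q^{-1}\mathcal N_h[Y_V\otimes d\phi+\phi V\,\mathrm{Id}]=O(\mathrm{err}_V(R)).$$
Under the respective hypotheses, $\mathrm{err}_V$ is a negative power of $R$. Summing over dyadic scales gives the Cauchy criterion, which proves (a). The other assertions follow from (a) and dominated convergence. ∎

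**Proof of (e).** In indices, and up to a nonzero dimensional factor, Herzlich's integral is $H_r(V)=\int_{S_r}U\cdot\frac xr$, where
$$U^a=-2^{1-k}\delta^{a\,b\,a_2b_2\dots a_kb_k}_{c\,d\,c_2d_2\dots c_kd_k}\,(V\partial_ch_{bd}-h_{bd}\partial_cV)\prod_{l=2}^kR_{a_lb_lc_ld_l}. \tag{8}$$
Replacing each curvature by its linearization gives
$$U_0^a=P^{ab}_{cd}\,(V\partial_ch_{bd}-h_{bd}\partial_cV),\qquad P^{ab}_{cd}=(-1)^k\delta^{a\,b\,a_2b_2\dots}_{c\,d\,c_2d_2\dots}\prod_{l\ge2}\partial_{a_l}\partial_{c_l}h_{b_ld_l}.$$
Since $\partial_aP^{ab}_{cd}=0$ and $P^{ab}_{cd}=P^{cd}_{ab}$, we have $\operatorname{div}U_0=VL^0(h)$. The integrated identity holds for $h\in C^2$ by approximation.

The difference $U-U_0$ has order at least $k+1$ in the 2-jet of $h$. For $V=x^i$, its flux changes sign when $h$ is replaced by $\check h$, so one factor may be estimated by $h-\check h$. Thus
$$H_r(V)=\int_{B_r}VL^0(h)\,dx+O(\mathrm{err}_V(r)). \tag{9}$$

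Similarly, $L_k\sqrt{\det g}-L^0(h)$ is $O(r^{-2k-(k+1)\tau})$, and its odd part is $O(r^{-2k-k\tau-\sigma})$. Under the hypotheses of (e), the integral in (9) therefore converges. By (7), $F_R(V)$ differs by $o(1)$ from an average of these integrals over $r\in[R,2R]$. So the limits agree. ∎

## 4. Change of chart

Write $F_R^x$ to indicate the chart. Let $x$ have type $(\alpha,\tau,\sigma)$ with $\alpha>\alpha_k$. Call $u=x+\zeta(x)$ a **perturbation** of $x$ if
$$\zeta\in C^{2,\alpha}_{1-\tau},\qquad\zeta^{\rm even}\in C^{2,\alpha}_{1-\sigma}.$$
Near infinity, $u$ is then a chart of type $(\alpha,\tau,\tau)$.

**Lemma 5.** *If $u$ is a perturbation of $x$, then $F^u_R(V)=F^x_R(V)+O(\mathrm{err}_V(R))$.*

**Proof.** Let $j\in\{0,1\}$ be the degree of $V$. Put
$$S=-q^{-1}Y_V\otimes d\chi,\qquad T(\xi)=(\mathrm{id}+\xi)^*S-S.$$
Since $S$ is smooth, $T$ is Lipschitz from a small ball of $C^{2,\alpha}(\Omega)$ into the $C^{1,\alpha}$ fields supported in $K$. Also $T(0)=0$.

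Take $\xi=R^{-1}\zeta(R\,\cdot)$ and $G=g_0+h^{(R)}$. By Theorem 1 we may compute both fluxes in the chart $x$:
$$F^u_R(V)-F^x_R(V)=R^{q+j}\,\mathcal E_G[T(\xi)].$$
By (4) this is $O(R^{q+j-(k+1)\tau})$, which settles $j=0$.

For $j=1$, $S$ is odd. With $\hat\xi(x)=-\xi(-x)$, reflection gives $\mathcal E_G[T(\xi)]=-\mathcal E_{\check G}[T(\hat\xi)]$. Hence
$$2\mathcal E_G[T(\xi)]=(\mathcal E_G-\mathcal E_{\check G})[T(\xi)]+\mathcal E_{\check G}[T(\xi)-T(\hat\xi)].$$
We have $\|G-\check G\|+\|\xi-\hat\xi\|_{C^{2,\alpha}}=O(R^{-\sigma})$. By (4), both terms are $O(R^{-k\tau-\sigma})$. ∎

**Lemma 6.** *Suppose $x$ satisfies* (M) *and $\mathcal L_g$ is a finite measure near infinity. For $Q\in O(n)$, $c\in\mathbb R^n$ and affine $V$,*
$$F_R^{Qx+c}(V)=F_R^x\big(V(Q\cdot+c)\big)+o(1).$$

**Proof.** For $c=0$ the identity is exact, so take $Q=\mathrm{Id}$. Put $W=V(\cdot+c)$. By the first equality in (7), the difference of the two fluxes is
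$$\mathcal L^0_h\big[W(\chi_R(\cdot+c)-\chi_R)\big]-q^{-1}\mathcal N_h\big[(Y_V\otimes d\chi_R)(\cdot+c)-Y_W\otimes d\chi_R\big].$$
Both arguments have the form $S^R$, with $S$ supported in $K$ and bounded in $C^{1,\alpha}$ uniformly in $R$. By (5), the second term tends to zero, and $\mathcal L_h^0$ may be replaced by $\mathcal L_g$ in the first. That term tends to zero because $\mathcal L_g$ is finite near infinity. ∎

**Lemma 7.** *Suppose $\tau\ne1$, $\sigma<n-1$, and either $\sigma=\tau$ or $\sigma>1$. Then $x$ has a perturbation $u$ that is $g$-harmonic near infinity. Every function that is harmonic near infinity and $O(r)$ is an affine function of $u$ plus an element of $C^{2,\alpha}_{1-\sigma}$.*

**Proof.** We use a standard fact about the Euclidean Laplacian (see [B, §1] and [LP, §9]). For $\beta>2-n$ with $\beta\notin\{0,1,2,\dots\}$, the map
$$\Delta:C^{2,\alpha}_\beta(\mathbb R^n)\to C^{0,\alpha}_{\beta-2}(\mathbb R^n)$$
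is onto, and its kernel consists of the harmonic polynomials of degree less than $\beta$.

After the cutoff of §3, $\Delta_g-\Delta$ has operator norm $O(R_1^{-\tau})$. For large $R_1$ and the finitely many weights used below, $\Delta_g$ is therefore onto, with kernel of the same dimension.

Since $\Delta_gx\in C^{0,\alpha}_{-1-\tau}$, there is a harmonic $u=x+\zeta$ with $\zeta\in C^{2,\alpha}_{1-\tau}$. If $\sigma=\tau$, this is a perturbation.

Suppose $\sigma>1$. The map $\hat u(x)=-u(-x)$ is $\check g$-harmonic, so
$$\Delta_g(2\zeta^{\rm even})=\Delta_g(u-\hat u)=(\Delta_{\check g}-\Delta_g)\hat u\in C^{0,\alpha}_{-1-\sigma}.$$
Thus $\zeta^{\rm even}$ is an element of $C^{2,\alpha}_{1-\sigma}$ plus a harmonic function of weight less than $1$. The latter is constant, and is zero if $\tau>1$. Subtracting it makes $u$ a perturbation.

Finally let $f=O(r)$ be harmonic near infinity, and cut it off inside. Schauder estimates give $f\in C^{2,\alpha}_1$. Solve $\Delta_gf_1=\Delta_gf$ with $f_1$ of weight $\min(1-\sigma,-\frac12)$. Then $f-f_1$ lies in the kernel at weight $\frac32$. This kernel has dimension $n+1$, so it is spanned by $1,u^1,\dots,u^n$. ∎

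**Proof of invariance in (b), and of (d).** Use the smaller Hölder exponent for both charts. We first lower the other exponents so that Lemma 7 applies in each chart.

For (b), take $\sigma=\tau\ne1$ slightly above $q/(k+1)$.

For (d), $\mathfrak m\ne0$ gives $k\tau\le q$ in both charts, by (b). Hence $\sigma>1$ by (C). Lower $\tau$ slightly if $\tau=1$. The numbers $1$, $\tau$ and $q+1-k\tau$ are all less than $n-1$. So we can also arrange $1<\sigma<n-1$, keeping $\sigma\ge\tau$ and (C).

Let $u$ and $u'=x'+\zeta'(x')$ be harmonic perturbations of $x$ and $x'$. Both $|x|$ and $|x'|$ are comparable to the distance from a fixed point, so $u'=O(r)$. By Lemma 7,
$$u'=Qu+c+f_1,\qquad f_1\in C^{2,\alpha}_{1-\sigma}.$$
The Gram matrices of $du$ and $du'$ tend to the identity, so $Q\in O(n)$. Absorbing $Q^{-1}f_1$ into $u$, we obtain a perturbation $u=x+\zeta$ with
$$x'+\zeta'(x')=Q(x+\zeta(x))+c. \tag{10}$$

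Apply Lemma 5 in the chart $x'$, Lemma 6 in the chart $u$, and Lemma 5 in the chart $x$. This gives
$$F_R^{x'}(V)=F_R^x\big(V(Q\cdot+c)\big)+o(1), \tag{11}$$
for $V=1$ in case (b) and for all affine $V$ in case (d). Hence $\mathfrak m'=\mathfrak m$ and $\mathfrak M'=Q\mathfrak M+\mathfrak mc$.

It remains to identify $Q$ and $c$. Differentiating (10) gives $\partial x'/\partial x\to Q$. Put $p=x'(x)$ and $s=x'(x)+x'(-x)=o(r)$. Adding (10) at $x$ and $-x$ gives
$$s+\zeta'(p)+\zeta'(s-p)=2c+o(1).$$
Here $\zeta'(p)+\zeta'(-p)\to0$ and $\zeta'(s-p)-\zeta'(-p)=o(|s|)$. Therefore $s\to2c$. ∎

## 5. Sharpness of the decay and parity conditions

We prove Theorem 3(i) and (ii). Since $L_k$ must decay much faster than the individual curvature products in it, we have to solve $L_k=0$ to high order. We use a family of metrics for which the leading part of this equation is linear in suitable unknowns.

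### 5.1. A family of metrics

Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$ and $\rho=|y|$. All functions in this section are smooth and $O(n-1)$-invariant. Set
$$D=n-1+\rho\partial_\rho,\qquad\text{so that}\quad Da=\operatorname{div}_y(ay).$$
Given functions $\psi,\nu$, put $A=\rho^2\psi$, $f=\sqrt{1-A}$, $N=1+\nu$, and
$$g=\frac{d\rho^2}{f^2}+N^2dz^2+\rho^2g_{S^{n-2}}=g_0+\frac{\psi\,(y\cdot dy)^2}{1-A}+(2\nu+\nu^2)\,dz^2.$$
This is smooth across the axis. The new unknowns are
$$w=\psi^k,\qquad v=qw-2k\,\psi^{k-1}\nu_\rho/\rho. \tag{12}$$

**Lemma 8.** *With $\gamma=(n-2)!/q!$,*
$$\gamma^{-1}L_k\sqrt{\det g}=q\frac Nf\,Dw-D\big(f(qw-v)\big)-\rho^2\Big(\frac{w_z}{f^3N}\Big)_z. \tag{13}$$

**Proof.** The metric is a warped product over the $(\rho,z)$ half-plane. Let $K_B$, $\Delta$ and $\nabla^2$ refer to this base. In a frame diagonalizing $\nabla^2\rho$, the curvature operator is diagonal. The sectional curvatures are $K_B$ on the base, $\psi$ on the fiber, and the eigenvalues of $-\nabla^2\rho/\rho$ on mixed planes.

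So $L_k$ is the sum of $\sec_{i_1i_2}\cdots\sec_{i_{2k-1}i_{2k}}$ over ordered tuples of distinct indices. Sorting these by the positions of the two base indices gives
$$\gamma^{-1}\rho^{n-2}L_k=q(q-1)\rho^{q-2}A^k-2kq\rho^{q-1}A^{k-1}\Delta\rho+2k\rho^q\big[A^{k-1}K_B+2(k-1)A^{k-2}\det\nabla^2\rho\big].$$
We have $\sqrt{\det g}=N/f$, and
$$\frac Nf\Delta\rho=(fN)_\rho,\quad \frac NfK_B=-(fN_\rho)_\rho+\Big(\frac{f_z}{f^2N}\Big)_z,\quad \frac Nf\det\nabla^2\rho=f^2f_\rho N_\rho-\frac{f_z^2}{fN}.$$
Since $dA=-2f\,df$, the bracket times $N/f$ equals $-(A^{k-1}fN_\rho)_\rho+\big(A^{k-1}f_z/(f^2N)\big)_z$. Collecting terms,
$$\gamma^{-1}\rho^{n-2}L_k\frac Nf=q\frac Nf(\rho^{q-1}A^k)_\rho-2k(\rho^qA^{k-1}fN_\rho)_\rho-\rho^q\Big(\frac{(A^k)_z}{f^3N}\Big)_z.$$
This is (13). ∎

Put $X=(w,v)$ and write the right side of (13) as $\Lambda X+\mathcal R$, where
$$\Lambda X=Dv-\rho^2w_{zz}=\operatorname{div}(vy-\rho^2w_z\partial_z).$$
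The terms of $\mathcal R$ that are of first order in $(A,\nu)$ are
$$\mathcal R_1=q\big(\nu+\tfrac A2\big)Dw+\tfrac12D\big(A(qw-v)\big)-\rho^2\Big(\big(\tfrac32A-\nu\big)w_z\Big)_z. \tag{14}$$
Comparing terms of degree $k$ in $(\psi,\nu)$ in (13) also gives
$$L^0(\bar h)=\gamma\Lambda X,\qquad \bar h:=\psi\,(y\cdot dy)^2+2\nu\,dz^2. \tag{15}$$

Let $\Theta=n+r\partial_r$. Define two linear operators with values in pairs $(w,v)$:
$$\mathsf P\eta=\big((D+2)\eta,\ \rho^2\eta_{zz}\big),\qquad \mathsf G\phi=\Big(\frac{z^2\phi_\rho}{(n-1)\rho},\ (D+2z\partial_z+3)\phi+\frac{(z^2\phi)_{zz}}{n-1}\Big).$$
They satisfy
$$\Lambda\mathsf P=0,\qquad\Lambda\mathsf G=\Theta(\Theta+1). \tag{16}$$
The first identity follows from $D\rho^2=\rho^2(D+2)$. For the second, the first component $w$ of $\mathsf G\phi$ satisfies $\rho^2w=\frac1{n-1}D(z^2\phi)-z^2\phi$. Hence $\Lambda\mathsf G\phi=D(D+2z\partial_z+3)\phi+(z^2\phi)_{zz}$. This equals $\Theta(\Theta+1)\phi$, because $\Theta=D+z\partial_z+1$.

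### 5.2. Solving $L_k=O(r^{-n-2})$

Put $\mu=k(\tau+2)\le n$. In case (i) put $\delta=\sigma-\tau$, so that $\mu+\tau+\delta=n+1$. In case (ii) put $\delta=0$; there $\mu+\tau=n$.

Let $\mathcal S^\beta$ consist of the functions near infinity that are $O_\infty(r^{-\beta})$ and have odd part $O_\infty(r^{-\beta-\delta})$. These classes have the following properties.

* $\mathcal S^\beta\mathcal S^{\beta'}\subset\mathcal S^{\beta+\beta'}$.
* The map $a\mapsto a_\rho/\rho$ sends $\mathcal S^\beta$ to $\mathcal S^{\beta+2}$. Near the axis, use $a_\rho/\rho=\int_0^1s^{n-2}(\Delta_ya)(sy,z)\,ds$. So $\mathsf P$ and $\mathsf G$ preserve $\mathcal S^\beta$.
* For $\beta>2$, the map $a\mapsto\int_\rho^\infty s\,a(s,z)\,ds$ sends $\mathcal S^\beta$ to $\mathcal S^{\beta-2}$. Its $y$-gradient is $-ay$.

Suppose $X\in\mathcal S^\mu$ and $w\ge cr^{-\mu}$ for some $c>0$. We invert (12) by
$$\psi=w^{1/k},\qquad \nu=-\frac1{2k}\int_\rho^\infty s\,\big[\psi\,(q-v/w)\big](s,z)\,ds. \tag{17}$$
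Then $A,\nu\in\mathcal S^\tau$, so $g$ has the required decay and parity. Moreover $\mathcal R(X)\in\mathcal S^{\mu+\tau}$ and $(\mathcal R-\mathcal R_1)(X)\in\mathcal S^{\mu+2\tau}$.

If $X'-X\in\mathcal S^\beta$ with $\beta>\mu$, then (17) gives $A'-A,\ \nu'-\nu\in\mathcal S^{\tau+\beta-\mu}$. Hence
$$\mathcal R(X')-\mathcal R(X)\in\mathcal S^{\beta+\tau}. \tag{18}$$

Below we choose an even $\eta_0$, homogeneous of degree $-\mu$ with $(D+2)\eta_0>0$, and an odd $\eta_1$, homogeneous of degree $-\mu-\delta$. For small $t,\varepsilon$ start from
$$X_0=\mathsf P(\eta_0+t\eta_1)+\varepsilon\,\mathsf G(r^{-n}),\qquad\Lambda X_0=0.$$
In case (ii) take $t=\varepsilon=0$, so that everything is even. Iterate as follows:
$$e_j=\Lambda X_j+\mathcal R(X_j),\qquad\Theta(\Theta+1)\phi_j=e_j,\qquad X_{j+1}=X_j-\mathsf G\phi_j.$$

The middle equation is solved by two integrations along rays, separately for the even and odd parts. We integrate from infinity when the decay rate makes the integral converge, and from a fixed sphere otherwise. This loses at most logarithmic factors.

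By (16), $e_{j+1}=\mathcal R(X_{j+1})-\mathcal R(X_j)$. By (18) and induction,
$$e_j,\phi_j\in\mathcal S^\beta\quad\text{for every }\beta<\mu+(j+1)\tau.$$
After finitely many steps we reach a pair $X$ for which $L_k=O(r^{-n-2})$. Cutting off $\psi$ and $\nu$ inside a large ball gives a smooth complete metric on $\mathbb R^n$. By (18),
$$\Lambda X=-\mathcal R_1(X_0)+e+O(r^{-n-2}),\qquad e\in\mathcal S^{\beta}\ \text{ for some }\beta>\mu+\tau. \tag{19}$$

The components of $h-\bar h$ satisfy the bounds defining $\mathcal S^{2\tau}$. So replacing $h$ by $\bar h$ changes the flux of $U_0$ by $O(\mathrm{err}_V)$. From (7), (9) and (15),
$$H_R(V)=\gamma\int_{B_R}V\Lambda X+O(\mathrm{err}_V(R)),\qquad F_R(V)=\gamma\int\chi_RV\Lambda X+O(\mathrm{err}_V(R)). \tag{20}$$

We can now compute the mass in case (i). Near infinity $X=\mathsf P\eta+\mathsf G\phi$, with $\eta=\eta_0+t\eta_1$ and $\phi=\varepsilon r^{-n}-\sum\phi_j$. As $\Lambda X$ is a divergence, its integral over $B_R$ may be computed using any smooth extensions of $\eta$ and $\phi$. By (16) and $\Theta a=\operatorname{div}(ax)$, it equals $\int_{S_R}r(\Theta+1)\phi$. Since $\mu+\tau>n$, the $\phi_j$ do not contribute in the limit. Thus
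$$\mathfrak m=\gamma\,\varepsilon\,|S^{n-1}|. \tag{21}$$

### 5.3. The logarithmic term

For $a$ homogeneous of degree $-n$, put $\operatorname{Res}a=\int_{S^{n-1}}a$. This is the coefficient of $\log R$ in $\int_{1<r<R}a$. Hence it vanishes on divergences of homogeneous fields. It is multiplied by $\lambda^{-1}$ under the substitution $z\mapsto\lambda z$.

Define
$$\bar\eta_0=r^{-\mu},\qquad\bar\psi=\big((D+2)\bar\eta_0\big)^{1/k},\qquad\bar\eta_1=r^{\tau+1-\mu-\delta}\,z\rho\,\bar\psi_\rho.$$
Here $(D+2)\bar\eta_0=(n+1-\mu\rho^2/r^2)\,r^{-\mu}>0$. Take $\eta_i(y,z)=\bar\eta_i(y,\lambda z)$, with $\lambda>0$ to be chosen. By (14) and (17),
$$\mathcal R_1\big(\mathsf P(\eta_0+t\eta_1)\big)(y,z)=(T_0+\lambda^2T_1+\lambda^4T_2)(y,\lambda z),$$
where the $T_i$ depend on $t$ but not on $\lambda$. Explicitly,
$$T_0=q\big(\nu_0+\tfrac A2\big)Dw+\tfrac q2D(Aw),$$
with $w=(D+2)(\bar\eta_0+t\bar\eta_1)$, $A=\rho^2w^{1/k}$ and $\rho\partial_\rho\nu_0=\frac q{2k}A$.

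We use the identities
$$aDw=D(aw)-w\rho a_\rho,\qquad (k+1)\,w\rho A_\rho=D(Aw)-(q-1)Aw.$$
Modulo constant multiples of $D(\nu_0w)$ and $D(Aw)$, they give
$$T_0\equiv-\kappa\,\rho^2w^{1+1/k},\qquad\kappa=\frac q2\Big(\frac qk-\frac{q-1}{k+1}\Big)>0. \tag{22}$$

**Proof of (ii).** Here $t=0$, and (22) gives $\operatorname{Res}T_0<0$. So $\operatorname{Res}\mathcal R_1(X_0)\ne0$ for small $\lambda$. The other terms on the right of (19) are integrable, and $\mathrm{err}_1=1$. Now (20) proves (ii). ∎

**Proof of (i).** At $t=0$, the function $z\,\partial_tT_0$ is homogeneous of degree $-n$. By (22),
$$\operatorname{Res}(z\,\partial_tT_0)=-\kappa\tfrac{k+1}k\operatorname{Res}\big(z\bar\psi\,D(\rho^2\bar\eta_1)\big)=\kappa\tfrac{k+1}k\int_{S^{n-1}}z^2\rho^4\bar\psi_\rho^2>0.$$
The inequality is strict because $\bar\psi$ is positive and tends to zero as $\rho\to\infty$.

Put $J(t,\varepsilon)=\int_{S^{n-1}}z\,\mathcal R_1(X_0)$. It is smooth near $(0,0)$, and odd in $t$ by reflection in $z$. So $J=t\tilde J$ with $\tilde J$ smooth. The computation above shows that $\tilde J(0,0)\ne0$ for small $\lambda$.

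Fix such a $\lambda$. Then fix $t,\varepsilon>0$ so small that $\tilde J\neq0$ on $[0,t]\times[0,\varepsilon]$. By homogeneity of the three summands of $X_0$,
$$\int_{S_r}z\,\mathcal R_1(X_0)=r^{n-\mu-\tau}J(tr^{-\delta},\varepsilon r^{\mu-n})=\frac tr\,\tilde J(tr^{-\delta},\varepsilon r^{\mu-n}).$$
Each argument of $\tilde J$ is either constant or a negative power of $r$. So the right side is $c_1/r$ plus an integrable function of $r$, with $c_1\ne0$.

In (19), $z\,e^{\rm odd}$ is integrable because $\beta+\delta>n+1$, and $z\,e^{\rm even}$ integrates to zero on spheres. Also $\mathrm{err}_z=1$. By (20), both $H_R(z)$ and $F_R(z)$ equal $-\gamma c_1\log R+O(1)$. The mass is positive by (21). ∎

**Remark.** If $\tau\ne1$ and $\sigma>1$, the argument of §4 gives (11) with error $O(1)$ for any other chart of the same type. So the center of this metric diverges in every such chart.

## 6. Sharpness of the Hölder exponent

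**Proof of Theorem 3(iii).** Let $k\ge2$ and $s=1+\alpha_k\in(1,2)$. Then $k(2-s)=s$.

Let $p$ be the $\mathbb Z^n$-periodic extension of a nonzero, smooth, radially nonincreasing bump supported inside the unit cube. The function $L^0(pg_0)$ is a positive multiple of the $k$-th elementary symmetric function of $-\partial^2p$. On one bump, this is a positive multiple of $r^{1-n}(r^{n-k}(-p')^k)'$. Integrating by parts, the mean of $p\,L^0(pg_0)$ is a positive multiple of
$$\int r^{n-k}(-p')^{k+1}\,dr>0.$$

Fix a nonzero $\xi\in C_c^\infty(B_1)$ with $\xi\ge0$, and put
$$u_\lambda=\epsilon\lambda^{-s}\xi(x)\,p(\lambda x)\,g_0.$$
Let $g$ be a fixed smooth metric, uniformly close to $g_0$ and equal to it outside $B_1$. Lovelock's variation formula [L] states that
$$\frac d{dt}\int L_k\,dv_{g+tu}=\tfrac12\,\mathcal E_{g+tu}\big[(g+tu)^{-1}u\big].$$
As $\lambda\to\infty$, the covariant curvature tensor of $g+tu_\lambda$ equals $t\epsilon\lambda^{2-s}\xi$ times the linearized curvature of $pg_0$ at $\lambda x$, plus $O(1)$. Integrating over $t\in[0,1]$ and averaging the periodic factor gives
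$$\int L_k\,dv_{g+u_\lambda}-\int L_k\,dv_g=\epsilon^{k+1}\big(c_0+O(\|g-g_0\|_{C^0})\big)+o(1).$$
Here $c_0>0$ and the constant in $O(\cdot)$ depend only on $n,k,p,\xi$.

For small $\epsilon$ we can therefore choose successively $\lambda_1\ge1$ and $\lambda_{j+1}\ge2\lambda_j$ so that
$$g=g_0+\sum_{j=1}^mu_{\lambda_j}\quad\text{satisfies}\quad\int L_k\,dv_g\ge\tfrac12c_0\,m\,\epsilon^{k+1}.$$
The partial sums stay $O(\epsilon)$-close to $g_0$ in $C^1$, which justifies the induction. Moreover,
$$|\partial u_\lambda(x)-\partial u_\lambda(x')|\le C\epsilon\lambda^{1-s}\min(1,\lambda|x-x'|).$$
Since $1<s<2$, summing over the lacunary sequence gives $\|g-g_0\|_{C^{1,\alpha_k}}\le C\epsilon$, independently of $m$. Letting $\epsilon\to0$ and $m\epsilon^{k+1}\to\infty$ gives the required sequence. It rules out a continuous extension at $\alpha=\alpha_k$.

Finally, for each $j\ge1$ take such a perturbation with norm at most $\exp(-4^j)$ and $\int L_k\,dv\ge1$. Place it in the unit ball centered at $(3\cdot4^j,0,\dots,0)$, and place its reflection in the antipodal ball. The resulting smooth metric is even, and has type $(\alpha_k,\tau,\sigma)$ for all $\sigma\ge\tau>0$.

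For $R=4^j$ this metric is flat on $\{R\le r\le2R\}$, so $F_R(1)=0$. However $\mathcal L_g[\chi_R-\chi_{R_0}]\to\infty$ along these radii. So Theorem 2(a) fails. ∎
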